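\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.2cm,a4paper]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathcal M}
\newcommand{\comm}{\mathbin{\square_d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Real Roots of Finite Free Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Morales and Perales conjectured that the finite free commutator of two
real-rooted polynomials of degree $d$ is real-rooted. We prove this
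\begin{itemize}
\item in every degree, when one polynomial has two roots of total multiplicity
at least $d-2$ and the other one is arbitrary,
\item for all pairs of polynomials of degree $d\le 7$.
\end{itemize}
The general case remains open. The proof rests on a deformation of the permanent
by pairs of matchings.
\end{abstract}

\maketitle

\section{Introduction}

Finite free probability began with the discovery of Marcus, Spielman and
Srivastava \cite{MSS} that two classical convolutions of polynomials are the
expected characteristic polynomials of the sum and of the product of randomly
rotated matrices. In large dimension they approximate the convolutions of free
probability. Their usefulness in fixed dimension comes from the theorems of Walsh
and Szeg\H{o}, by which they preserve real roots and nonnegative roots,
respectively.

The next operation to consider is the commutator. Nica and Speicher \cite{NS}
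computed its distribution for free random variables and found that the odd
cumulants drop out. Campbell \cite{Campbell} obtained the finite analogue, an
explicit formula for
\[
 (p\comm q)(z)=\mathbb E\det\bigl(z-i(AUBU^*-UBU^*A)\bigr).
\]
Here $A$ and $B$ are Hermitian $d\times d$ matrices with characteristic
polynomials $p$ and $q$, and $U$ is a Haar unitary. Campbell, Morales and Perales
\cite[Conjecture~5.3]{CMP} conjectured that $p\comm q$ always has real roots. The
strongest published result known to us is \cite[Theorem~5.6]{CMP}. It covers even
degrees under an additional hypothesis on one of the polynomials. As its authors
point out, this hypothesis holds for the Hermite, Laguerre and Bessel polynomials
of finite free probability, but fails for many others. Stable polynomials have
recently been used to settle the corresponding questions for the rectangular
convolution \cite{Perales} and for a matrix and its transpose \cite{CPP}.

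We do not prove the conjecture in full. We prove it in every dimension when $A$
is arbitrary and $B$ has two eigenvalues of total multiplicity at least $d-2$
(Theorem~\ref{thm:main}). This includes all matrices $B$ of rank at most three.
From this we deduce the conjecture, without any hypothesis on $A$ and $B$, for
$d\le7$ (Theorem~\ref{thm:seven}). Along the way we reduce the general case to
the stability of one explicit family of multiaffine polynomials.

In Section~\ref{sec:prelim} we carry out the cancellations in Campbell's formula,
which leave positive sums over matchings. In Section~\ref{sec:perm} we embed these
sums into a deformed permanent. We show that a root of any multiplicity can be
removed from it, and we prove its stability when all but two of the remaining
roots coincide. Section~\ref{sec:main} contains the two theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}
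We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$, and $\HH$ denotes
the open upper half-plane. If $p$ is a monic polynomial, then $e_j(p)$ is the
$j$-th elementary symmetric function of its roots. For $I\subseteq[n]$ we put
$x^I=\prod_{i\in I}x_i$, and $V_I$ is the principal submatrix of a matrix $V$
indexed by $I$. Empty determinants and permanents are equal to $1$.

\subsection{Stable polynomials}
A polynomial in $n$ variables is \emph{stable} if it has no zero in $\HH^n$. Thus
a real polynomial in one variable is stable if and only if it is real-rooted. By
Hurwitz's theorem, giving real values to some of the variables of a stable
polynomial yields a stable polynomial or the zero polynomial; see \cite{Wagner}.

\begin{theo}[G\aa rding \cite{Garding}]\label{thm:garding}
Let $f$ be a real polynomial on $\R^N$, let $f_{\mathrm{top}}$ be its homogeneous
part of highest degree, and let $e\in\R^N$ satisfy $f_{\mathrm{top}}(e)\ne0$.
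Suppose that $s\mapsto f(v+se)$ is real-rooted for every $v\in\R^N$. Then
$f(v+i\eta)\neq0$ for every $v\in\R^N$ and every $\eta$ in the connected component
of $\{f_{\mathrm{top}}\ne0\}\subseteq\R^N$ which contains $e$.
\end{theo}

This is the statement that a hyperbolic polynomial is hyperbolic in every
direction of its hyperbolicity cone, applied to the homogenization of $f$ and the
direction $(e,0)$.

The next lemma is a case of the multivariate Grace theorem, see \cite{BB}. We
include a proof of the form which we need.

\begin{lemm}\label{lem:minors}
Let $F(x)=\sum_{I\subseteq[n]}\varphi_Ix^I$ be stable and let $V$ be a complex
symmetric $n\times n$ matrix with positive definite imaginary part. Then
$\sum_I\varphi_I\det V_I\neq0$.
\end{lemm}

\begin{proof}
Let $\varepsilon>0$ be the least eigenvalue of $\im V$. For $0\le j\le n$ write
\[
 F=\sum_{I\subseteq[j]}x^IF^{(j)}_I(x_{j+1},\dots,x_n),\qquad
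 V^{(j)}=V-\diag(0,\dots,0,z_{j+1},\dots,z_n),
\]
and for $J\subseteq\{j+1,\dots,n\}$ put
$R_{j,J}=\sum_{I\subseteq[j]}F^{(j)}_I\det V^{(j)}_{I\cup J}$. We show by
induction on $j$ that no $R_{j,J}$ vanishes when $\im x_i>0$ and
$\im z_i<\varepsilon$ for all $i$. The case $j=n$ is the lemma. For $j=0$ we have
$R_{0,J}=F\det V^{(0)}_J$, and a matrix with positive definite imaginary part is
invertible.

For the step let $J\subseteq\{j+2,\dots,n\}$ and fix all variables except
$x=x_{j+1}$ and $z=z_{j+1}$. Write
$R(x,z)=R_{j,J\cup\{j+1\}}=c_0+c_1x+c_2z+c_3xz$. Expanding the determinants in $z$
gives
\[
 c_2+c_3x=-R_{j,J},\qquad c_1-c_2=R_{j+1,J}.
\]
Suppose that $c_1=c_2$, so that $R$ is symmetric. If $0<\im z<\varepsilon$, then
$R(\cdot,z)$ has no zero in $\HH\cup\{\im x<\varepsilon\}=\C$, and hence
$c_1+c_3z=0$. It follows that $c_2=c_3=0$, which contradicts $R_{j,J}\neq0$.
\end{proof}

\subsection{The finite free commutator}
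For a monic polynomial $p$ of degree $d$ and $0\le 2k\le d$ let
\begin{equation}\label{eq:sigma}
 \sigma_k(p)=\sum_{i+j=2k}(-1)^i\frac{(d-i)!\,(d-j)!}{d!\,(d-2k)!}\,e_i(p)e_j(p).
\end{equation}

\begin{theo}[{Campbell \cite[Theorem~1.5$'$]{Campbell}}]\label{thm:campbell}
For monic real-rooted polynomials $p,q$ of degree $d$,
\[
 (p\comm q)(z)=\sum_{0\le 2k\le d}(-1)^k\sigma_k(p)\sigma_k(q)\,
 \frac{k!\,(d-2k)!}{(d-k)!}\,\frac{d+1-k}{d+1}\,z^{d-2k}.
\]
\end{theo}

The sign $(-1)^k$ comes from the factor $i$, which is absent in \cite{Campbell}.

\subsection{Matchings}
Let $\MM_k(n)$ be the set of \emph{matchings} consisting of $k$ disjoint pairs in
$[n]$. We write $i\notin M$ if no pair of $M$ contains $i$. For $a\in\R^n$ put
\[
 w_a(M)=\prod_{\{i,j\}\in M}(a_i-a_j)^2 .
\]
If $p$ has roots $a_1,\dots,a_d$, we put $\mu_k(p)=\sum_{M\in\MM_k(d)}w_a(M)$.

\begin{lemm}\label{lem:matching}
We have $\sigma_k(p)=(-1)^k\mu_k(p)/(d)_k$.
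\end{lemm}

\begin{proof}
Both sides have degree $2k$ in the roots, and degree at most two in each root.
Consider a monomial in which $r$ roots have exponent two and $2h$ roots have
exponent one, where $r+h=k$. Let $\nu=d-r-2h$ be the number of the other roots.
The monomial occurs in $e_{r+l}\,e_{r+2h-l}$ with coefficient $\binom{2h}{l}$.
Comparing the coefficients of $t^{2h}$ in
$(1+t)^{-\nu-1}(1-t)^{-\nu-1}=(1-t^2)^{-\nu-1}$ we get
\[
 \sum_{l=0}^{2h}(-1)^l\binom{2h}l(\nu+2h-l)!\,(\nu+l)!
 =\frac{(2h)!\,(\nu+h)!\,\nu!}{h!}.
\]
Since $\nu+h=d-k$, its coefficient in $\sigma_k(p)$ is
\[
 \frac{(-1)^r}{(d)_k}\cdot\frac{(2h)!\,\nu!}{h!\,(d-2k)!}.
\]
To obtain the same monomial from $\mu_k(p)$, we must pair the $2h$ roots among
themselves, with a factor $-2$ for each pair, and match the $r$ squared roots with
distinct roots among the remaining $\nu$. This gives the coefficient
$(-1)^h(2h)!\,(\nu)_r/h!$, and $\nu-r=d-2k$.
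\end{proof}

\begin{defi}
The \emph{reduced commutator} of $p$ and $q$ is
\begin{equation}\label{eq:reduced}
 C_{p,q}(z)=\sum_{0\le2k\le d}(-1)^k
 \frac{k!\,\mu_k(p)\mu_k(q)}{(d)_k\,(d)_{2k}}\,z^{d-2k}.
\end{equation}
\end{defi}

It is symmetric in $p$ and $q$, and it does not change when the roots of either
polynomial are translated.

\begin{cor}\label{cor:rolle}
If $C_{p,q}$ is real-rooted, then so is $p\comm q$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:campbell} and Lemma~\ref{lem:matching} give
\[
 2(d+1)z^{d+1}(p\comm q)(z)=\bigl(z^{d+2}C_{p,q}(z)\bigr)',
\]
and Rolle's theorem applies.
\end{proof}

\section{A deformation of the permanent}
\label{sec:perm}

Let $E$ be an $n\times n$ matrix. For $M,N\in\MM_k(n)$ let $E^{M,N}$ be its
submatrix with rows $i\notin M$ and columns $j\notin N$.

\begin{defi}
For $a,b\in\R^n$ put
\[
 \Phi_n(a,b;E)=\sum_{0\le 2k\le n}(-1)^k\binom nk^{-1}
 \sum_{M,N\in\MM_k(n)}w_a(M)\,w_b(N)\per E^{M,N}.
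\]
We use the two specializations
\[
 \Psi_n(a,b;x,y)=\Phi_n\bigl(a,b;[x_i+y_j]\bigr),\qquad
 \Theta_n(a,b;x,y)=\Phi_n\bigl(a,b;[b_j^2x_i+y_j]\bigr).
\]
\end{defi}

If $a$ and $b$ list the roots of $p$ and $q$, then by \eqref{eq:reduced}
\begin{equation}\label{eq:special}
 \Theta_d\bigl(a,b;0,(z,\dots,z)\bigr)=d!\,C_{p,q}(z).
\end{equation}
If no $b_j$ vanishes, then $(b_j-b_l)^2=b_j^2b_l^2(b_j^{-1}-b_l^{-1})^2$, and
therefore
\begin{equation}\label{eq:inversion}
 \Theta_n(a,b;x,y)=b_1^2\cdots b_n^2\;
 \Psi_n\bigl(a,(b_j^{-1})_j;\,x,(b_j^{-2}y_j)_j\bigr).
\end{equation}

\subsection{Removal of a root}
We first show that a vanishing entry of $b$ can be deleted. The proof compresses
$\diag(a)$ to the orthogonal complement of $(1,\dots,1)$. This is the usual matrix
model for the derivative of a polynomial, see \cite{Pereira}; compare also the
crystallized corners process of \cite{GM}.

\begin{prop}\label{prop:removal}
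Let $n\ge2$, $b=(b',0)\in\R^n$ and $y=(y',y_n)\in\HH^n$. Suppose that
$\Theta_{n-1}(m,b';\,\cdot\,,y')$ is stable for every $m\in\R^{n-1}$. Then
$\Theta_n(a,b;\,\cdot\,,y)$ is stable for every $a\in\R^n$.
\end{prop}

\begin{proof}
\emph{Step 1. A linear functional.}
Take variables $z_0,z_1,z_2,c$ with partial derivatives
$\partial_0,\partial_1,\partial_2,\partial_c$, and put
\[
 \ell(t)=z_0+tz_1+t^2z_2,\qquad L=\partial_0\partial_2-\partial_1^2,\qquad
 \nabla_j=y_j\partial_0+b_j^2\partial_c .
\]
For a homogeneous polynomial $R$ of degree $n$ in these variables define the
number
\[
 \Lambda_n(R)=\sum_k\frac{(-1)^k}{(n)_k}\sum_{N\in\MM_k(n)}w_b(N)
 \Bigl(\prod_{j\notin N}\nabla_j\Bigr)L^kR .
\]
Define $\Lambda_{n-1}$ in the same way from $b'$ and $y'$. Now fix $a\in\R^n$ and
$x\in\HH^n$, and let
\[
 r_i=\ell(a_i)+cx_i,\qquad R=r_1\cdots r_n .
\]
Since $L(r_ir_j)=(a_i-a_j)^2$, we have
$L^kR=k!\sum_{M\in\MM_k(n)}w_a(M)\prod_{i\notin M}r_i$. Moreover
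$\nabla_jr_i=y_j+b_j^2x_i$. Hence
\begin{equation}\label{eq:functional}
 \Lambda_n(R)=\Theta_n(a,b;x,y).
\end{equation}

\emph{Step 2. A recursion.} We claim that
\begin{equation}\label{eq:recursion}
 n\Lambda_n(R)=\Lambda_{n-1}\bigl(ny_n\partial_0R-(y_nz_2+c)LR\bigr).
\end{equation}
Write the inner sum in $\Lambda_n(R)$ as $y_nu_k+v_k$, where $v_k$ collects the
matchings which cover $n$. As $\nabla_n=y_n\partial_0$, we have
\[
 u_k=\sum_{N\in\MM_k(n-1)}w_b(N)
 \Bigl(\prod_{j<n,\ j\notin N}\nabla_j\Bigr)\partial_0L^kR .
\]
Next,
\[
 L^k(z_2LR)=z_2L^{k+1}R+k\,\partial_0L^kR,\qquad L^k(cLR)=cL^{k+1}R .
\]
Any $n-1-2k$ derivatives annihilate $L^{k+1}R$. Furthermore $\nabla_jz_2=0$,
while $\nabla_jc=b_j^2$ is the weight of the pair $\{j,n\}$. It follows that
\[
 \Lambda_{n-1}(n\partial_0R-z_2LR)=\sum_k\frac{(-1)^k(n-k)}{(n-1)_k}u_k,\qquad
 \Lambda_{n-1}(cLR)=\sum_k\frac{(-1)^k}{(n-1)_k}v_{k+1}.
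\]
Since $(n-k)/(n-1)_k=n/(n)_k$ and $1/(n-1)_k=n/(n)_{k+1}$, this proves
\eqref{eq:recursion}.

\emph{Step 3. A determinant.}
Let $A=\diag(a)$ and $u=n^{-1/2}(1,\dots,1)^T$. Choose a real $n\times(n-1)$
matrix $O$ whose columns form an orthonormal basis of $u^\perp$, and such that
$O^TAO=\diag(m)$ for some $m\in\R^{n-1}$. Put $\omega=O^TAu$. Then
$O^TA^2O=\diag(m)^2+\omega\omega^T$, so that
\begin{equation}\label{eq:compression}
 O^T\diag(r_i)\,O=\diag(\ell(m_i))+z_2\,\omega\omega^T+c\,O^T\diag(x)\,O .
\end{equation}
For any vectors $f_1,\dots,f_{n-1}\in\R^n$ we have
$\det(O^T[f_1,\dots,f_{n-1}])=\pm\det[f_1,\dots,f_{n-1},u]$. Apply this to the
maximal minors of the matrix $[O^T,\omega]$. The minor which omits $\omega$ and
column $i$ has square $1/n$. The minor which contains $\omega$ and omits columns
$i,j$ has square $(a_i-a_j)^2/n^2$. By the Cauchy--Binet formula,
\[
 \det\bigl(O^T\diag(r_i)\,O+t\,\omega\omega^T\bigr)
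 =\frac1n\,\partial_0R+\frac t{n^2}\,LR .
\]
Take $t=-z_2-c/y_n$ and use \eqref{eq:compression}. We obtain
\begin{equation}\label{eq:det}
 ny_n\partial_0R-(y_nz_2+c)LR=n^2y_n\det\bigl(\diag(\ell(m_i))+cV\bigr),
\end{equation}
where $V=O^T\diag(x)\,O-y_n^{-1}\omega\omega^T$. This symmetric matrix has
positive definite imaginary part, because the $x_i$ and $-1/y_n$ lie in $\HH$.

\emph{Step 4. Conclusion.}
For $I\subseteq[n-1]$ let
$\varphi_I=\Lambda_{n-1}\bigl(c^{|I|}\prod_{i\notin I}\ell(m_i)\bigr)$. By
\eqref{eq:functional} for $n-1$, the polynomial $\sum_I\varphi_I\,\xi^I$ equals
$\Theta_{n-1}(m,b';\xi,y')$, which is stable by assumption. Expanding the
determinant in \eqref{eq:det} into principal minors, we get from
\eqref{eq:functional} and \eqref{eq:recursion}
\[
 \Theta_n(a,b;x,y)=ny_n\sum_I\varphi_I\det V_I .
\]
This is nonzero by Lemma~\ref{lem:minors}.
\end{proof}

\subsection{An inequality for matching sums}
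Fix $n\geq2$ and $a\in\R^n$. Consider the polynomials
\[
 P_k(x)=k!\sum_{M\in\MM_k(n)}w_a(M)\prod_{i\notin M}x_i,\qquad
 X=P_0=x_1\cdots x_n .
\]
In the rest of this section a prime denotes the derivative
$\sum_i\partial/\partial x_i$. Put
\[
 \alpha=(n-1)X'^2-nXX'',\qquad W=X''P_1-X'P_1',\qquad
 \gamma=(n-1)P_1'^2-nX''P_2 .
\]

\begin{lemm}\label{lem:inequality}
On $\R^n$ the polynomials $\alpha$, $W$ and $\gamma$ are nonnegative, and
\begin{equation}\label{eq:key}
 |X''P_1|\le(n-1)W+\sqrt{\alpha\gamma}.
\end{equation}
\end{lemm}

\begin{proof}
By continuity we may assume that the numbers $\xi_i=1/x_i$ are defined and have a
nonzero sum. The assertions are invariant under multiplication of $x$ by a nonzero
real number and under translation of $a$. So we may assume
\[
 \sum_i\xi_i=1,\qquad\sum_i\xi_ia_i=0 .
\]
Put $S=\sum_i\xi_ia_i^2$, $T_j=\sum_i\xi_i^2a_i^j$ and $D=1-T_0$. Give the pair
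$\{i,j\}$ the weight $\rho_{ij}=(a_i-a_j)^2\xi_i\xi_j$, and let
$\rho_i=\sum_j\rho_{ij}=\xi_i(a_i^2+S)$. Then $X'/X=1$, $X''/X=D$ and
\begin{align*}
 P_1/X&=\sum_{i<j}\rho_{ij}=S,\\
 P_1'/X&=S-\sum_i\xi_i\rho_i=DS-T_2=:G,\\
 P_2/X&=S^2-\sum_i\rho_i^2+\sum_{i<j}\rho_{ij}^2
 =D(S^2-T_4)-2ST_2-4T_1T_3+3T_2^2 .
\end{align*}
Now introduce the numbers
\[
 g_i=\xi_i\,(Da_i^2+2T_1a_i-T_2),\qquad H=T_0T_2-T_1^2 .
\]
Direct expansion gives
\begin{gather*}
 \sum_ig_i=G,\qquad \sum_i\xi_ig_i=T_2-2H,\\
 \sum_ig_i^2=D^2T_4+4DT_1T_3+(1-3D)T_2^2=G^2-DP_2/X .
\end{gather*}
Let $\langle u,v\rangle=n\sum u_iv_i-(\sum u_i)(\sum v_i)$, which is a positive
semidefinite form on $\R^n$. The formulas above say that
\[
 \alpha/X^2=nT_0-1=\langle\xi,\xi\rangle,\qquad W/X^2=T_2,\qquad
 \gamma/X^2=\langle g,g\rangle .
\]
This proves the first assertion. Put
$K=\sqrt{\langle\xi,\xi\rangle\langle g,g\rangle}$. Since $X''P_1/X^2=G+T_2$,
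inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:twosided}
 -nT_2-K\le G\le(n-2)T_2+K .
\end{equation}
The Cauchy--Schwarz inequality for $\langle\xi,g\rangle$ reads
\begin{equation}\label{eq:CS}
 |nT_2-2nH-G|\le K .
\end{equation}
The Euclidean Gram determinant of the three vectors $(1)_i$, $(\xi_i)_i$ and
$(\xi_ia_i)_i$ is $nH-T_2$. Hence $nH\ge T_2$, and the upper bound in
\eqref{eq:twosided} follows from \eqref{eq:CS}. If $H\le T_2$, then the lower
bound follows from \eqref{eq:CS} as well.

Suppose finally that $H>T_2$, that is, $T_1^2+DT_2<0$. Then $D<0$, and the
quadratic $Dt^2+2T_1t-T_2$ has negative discriminant. So it is negative on $\R$,
and each $g_i$ has the sign opposite to $\xi_i$. As $\sum\xi_i=1$ and
$\sum\xi_i^2=T_0>1$, the vector $\xi$ has entries of both signs, and therefore so
does $g$. Discarding an entry of $g$ whose product with $G$ is nonpositive, we see
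that $G^2\le(n-1)\sum g_i^2$. Thus $\langle g,g\rangle\ge G^2/(n-1)$, while
$\langle\xi,\xi\rangle>n-1$. Consequently $K\ge|G|$, which gives the lower bound.
\end{proof}

\subsection{Stability with two exceptional roots}
The next proof uses a single Rayleigh difference, in the spirit of the stability
criteria of Br\"and\'en \cite{Branden} and of Wagner and Wei \cite{WW}.

\begin{prop}\label{prop:two}
Let $n\ge2$, $a,\beta\in\R^n$ and $x,y\in\HH^n$. If $\beta_3=\dots=\beta_n$ and
$y_3=\dots=y_n$, then $\Psi_n(a,\beta;x,y)\ne0$.
\end{prop}

\begin{proof}
After a translation of $\beta$ we have $\beta_j=0$ for $j\ge3$. Consider the real
polynomial
\[
 f(x,t_1,t_2)=\frac1{(n-2)!}\,\Psi_n\bigl(a,\beta;x,(t_1,t_2,0,\dots,0)\bigr).
\]
The only nonempty matchings $N$ for which $w_\beta(N)$ can be nonzero are
$\{\{1,2\}\}$, $\{\{1,j\}\}$, $\{\{2,j\}\}$ and $\{\{1,j\},\{2,l\}\}$ with
$j,l\geq3$. The permanent of an $r\times r$ matrix $[x_i+t_j]$ is
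$\sum_h(r-h)!\,e_h(t)\,(x_1\cdots x_r)^{(h)}$, where $e_h(t)$ is the elementary
symmetric function. Collecting terms we find
\[
 f=F_0+t_1F_1+t_2F_2+t_1t_2X'',
\]
where
\begin{gather*}
 F_0=n(n-1)X-\frac{(n-1)(\beta_1^2+\beta_2^2)-2\beta_1\beta_2}{n}\,P_1
 +\frac{\beta_1^2\beta_2^2}{n(n-1)}\,P_2,\\
 F_1=(n-1)X'-\frac{\beta_2^2}nP_1',\qquad
 F_2=(n-1)X'-\frac{\beta_1^2}nP_1' .
\end{gather*}
These formulas include the cases $n=2,3$, since $P_2=0$ for $n\le3$ and $P_1'=0$
for $n=2$. The difference $\Delta=F_1F_2-F_0X''$ equals
\[
 \Delta=(n-1)\alpha+\frac{\beta_1^2\beta_2^2}{n^2(n-1)}\,\gamma
 +\frac{n-1}n(\beta_1^2+\beta_2^2)\,W-\frac2n\beta_1\beta_2X''P_1 .
\]
By Lemma~\ref{lem:inequality} and the inequality between the arithmetic and the
geometric mean, on $\R^n$ we have
\[
 \Delta\ge\frac{2|\beta_1\beta_2|}n
 \Bigl(\sqrt{\alpha\gamma}+(n-1)W-|X''P_1|\Bigr)\ge0 .
\]

We claim that $s\mapsto f(x_1+s,\dots,x_n+s,t_1,t_2)$ is real-rooted for all real
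$x,t_1,t_2$. It has degree $n$ and leading coefficient $n(n-1)$, so by continuity
we may assume that the $x_i$ are distinct. Regard all polynomials as functions of
$s$, and put $Y=F_2+t_1X''$. This polynomial has degree $n-1$ and a positive
leading coefficient. At each of the $n-2$ zeros of $X''$ we have
\[
 X'Y=(n-1)X'^2+\beta_1^2W/n>0 .
\]
Thus $Y$ has the same sign as $X'$ at these points and near $\pm\infty$. It
follows that $Y$ has $n-1$ simple real zeros, strictly separated by those of
$X''$, and that $X''Y'>0$ at each of them. From the identity
\[
 X''f=Y\cdot(F_1+t_2X'')-\Delta
\]
we see that the residue of $f/Y$ at a zero of $Y$ is $-\Delta/(X''Y')\le0$. The
polynomial part of $f/Y$ is real and linear with positive slope. Hence
$\im(f/Y)>0$ for $s\in\HH$, which proves the claim.

The homogeneous part of $f$ of highest degree is $\per[x_i+t_j]/(n-2)!$, where
$t_j=0$ for $j\ge3$. It is positive on the convex cone
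\[
 \Gamma=\{(x,t_1,t_2): x_i>0,\ x_i+t_1>0,\ x_i+t_2>0\text{ for all }i\},
\]
which contains $e=(1,\dots,1,0,0)$. By Theorem~\ref{thm:garding}, $f$ does not
vanish at points with imaginary part in $\Gamma$. Now let $x,y\in\HH^n$ be as in
the statement. Then
\[
 \Psi_n(a,\beta;x,y)=(n-2)!\,f(x_1+y_n,\dots,x_n+y_n,\,y_1-y_n,\,y_2-y_n),
\]
and the argument on the right has imaginary part in $\Gamma$.
\end{proof}

\section{Preservation of real roots}
\label{sec:main}

\subsection{The main result}

\begin{theo}\label{thm:main}
Let $p$ and $q$ be monic real-rooted polynomials of degree $d\geq2$. Suppose that
one of them has the form
\[
 (z-\lambda_1)^r(z-\lambda_2)^{d-2-r}(z-\lambda_3)(z-\lambda_4)
\]
with $0\le r\le d-2$ and arbitrary real numbers $\lambda_1,\dots,\lambda_4$. Then
$C_{p,q}$ and $p\comm q$ are real-rooted.
\end{theo}

\begin{proof}
By symmetry and translation invariance we may assume that $q$ has this form and
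that $\lambda_1=0$. Let $a$ list the roots of $p$. List the roots of $q$ as
$b=(b_1,\dots,b_n,0,\dots,0)$, where $b_1,\dots,b_n$ are nonzero and
$b_3=\dots=b_n$. If $n=0$, then $C_{p,q}=p\comm q=z^d$. So let $n\ge1$.

Fix $z\in\HH$ and put $y_j=z$ for all $j$. For every $m\in\R^n$ the polynomial
\[
 \Theta_n\bigl(m,(b_1,\dots,b_n);\,\cdot\,,(z,\dots,z)\bigr)
\]
is stable. Indeed, for $n=1$ it is $b_1^2x_1+z$, and for $n\ge2$ we apply
\eqref{eq:inversion} and Proposition~\ref{prop:two}. Using
Proposition~\ref{prop:removal} $d-n$ times, we conclude that
$\Theta_d(a,b;x,(z,\dots,z))\ne0$ for all $x\in\HH^d$.

As $z\in\HH$ was arbitrary, this is a stable polynomial in the $d+1$ variables
$x,z$. By \eqref{eq:special} its specialization at $x=0$ is $d!\,C_{p,q}(z)$,
which is not the zero polynomial. Hence $C_{p,q}$ is stable, that is,
real-rooted. Corollary~\ref{cor:rolle} completes the proof.
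\end{proof}

The choice $\lambda_1=0$, $r=d-3$ gives the following case.

\begin{cor}
Let $A$ and $B$ be Hermitian matrices of size $d\ge3$, one of which has rank at
most three. Then the expected characteristic polynomial of $i(AUBU^*-UBU^*A)$ is
real-rooted.
\end{cor}

\subsection{Degrees up to seven}
To remove the hypothesis on the multiplicities we pass to extremal polynomials.
The first step is the argument behind the degree principle for symmetric
polynomials \cite{Timofte,Riener}.

\begin{lemm}\label{lem:extremal}
Let $d\in\{6,7\}$. Let $\mathcal K$ be the set of monic real-rooted polynomials of
degree $d$ with $e_1=0$ and with prescribed values of $e_2$ and $e_4$. If
$\mathcal K\neq\emptyset$, then the maximum and the minimum of $\mu_3$ on
$\mathcal K$ are attained at polynomials of the form in Theorem~\ref{thm:main}.
\end{lemm}

\begin{proof}
The set $\mathcal K$ is compact, because the sum of the squared roots is fixed.
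By \eqref{eq:sigma} and Lemma~\ref{lem:matching}, on $\mathcal K$ we have
\begin{equation}\label{eq:mu3}
 \mu_3=(d)_3(d)_6\Bigl(\frac{e_3^2}{(d)_3^2}-\frac{2e_6}{(d)_6}\Bigr)
 +\text{const}.
\end{equation}
Among the maximizers (or the minimizers) choose a polynomial $p$ with the largest
sum of squared coefficients. Suppose that $p$ has at least five distinct roots.
Then $h=\gcd(p,p')$ has degree at most $d-5$, and $p/h$ has simple real roots. So
$p+\varepsilon h\in\mathcal K$ for all small real $\varepsilon$. By \eqref{eq:mu3},
$\mu_3(p+\varepsilon h)$ is affine in $\varepsilon$, and hence constant. This
contradicts the choice of $p$, since the sum of squared coefficients is strictly
convex.

Thus $p$ has at most four distinct roots. It then has the required form, unless
$d=7$ and the multiplicities are $2,2,2,1$. We exclude this case. Write
\[
 p=g(z)^2(z-s),\qquad
 g(z)=\prod_{i=1}^3(z-a_i)=z^3-s_1z^2+s_2z-s_3,
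\]
where $a_1<a_2<a_3$ and $s=-2s_1$ differs from every $a_i$. Put $t_i=s_1-a_i$ and
$\tau=t_1t_2t_3=s_1s_2-s_3$. Then $t_1>t_2>t_3$ and $t_1+t_2+t_3=2s_1$. Since
$e_1(p)=0$,
\[
 e_3(p)=\tfrac13\bigl(2a_1^3+2a_2^3+2a_3^3+s^3\bigr)=-2\tau-2s_1^3 .
\]
Let $\mathcal O$ be the nonempty open cone of real polynomials
$\delta=\delta_0+\delta_1z+\delta_2z^2+\delta_4z^4$ such that
$(a_i-s)\delta(a_i)<0$ for $i=1,2,3$. For $\delta\in\mathcal O$ and small
$\varepsilon>0$, each double root of $p$ splits into two real roots of
$p+\varepsilon\delta$, so that $p+\varepsilon\delta\in\mathcal K$. By
\eqref{eq:mu3}, the derivative of $\mu_3$ in the direction $\delta$ is a fixed
nonzero multiple of
\[
 \phi(\delta)=\delta_1+\tfrac4{35}\,e_3(p)\,\delta_4 .
\]
Hence $\phi$ does not change sign on the closure of $\mathcal O$. This has two
consequences.

First, $\mathcal O$ is invariant under adding real multiples of
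\[
 g(z)(z+s_1)=z^4+(s_2-s_1^2)z^2+\tau z-s_1s_3 .
\]
So $\phi$ vanishes on this polynomial, which means that
\begin{equation}\label{eq:amgm}
 27\,t_1t_2t_3=8s_1^3=(t_1+t_2+t_3)^3 .
\end{equation}
Second, the closure of $\mathcal O$ contains the three quadratic polynomials
$-\frac{a_i-s}{g'(a_i)}\cdot\frac{g(z)}{z-a_i}$, on which $\phi$ takes the values
\[
 \phi_i=\frac{t_i(a_i-s)}{g'(a_i)} .
\]
So no two of the $\phi_i$ have opposite signs.

Replacing $p(z)$ by $-p(-z)$, which preserves $\mathcal K$ and $\mu_3$, we may
assume that $t_2\le0$. If also $t_1\le0$, then \eqref{eq:amgm} contradicts the
strict inequality between the arithmetic and the geometric mean of the distinct
numbers $-t_i$. Hence $t_1>0\geq t_2>t_3$. If $t_2=0$, then \eqref{eq:amgm} gives
$s_1=0$ and $a_2=0=s$, which is impossible. So $t_2<0$, and \eqref{eq:amgm} gives
$s_1>0$. Then $s<0<a_2<a_3$. As $g'(a_2)<0<g'(a_3)$, we get $\phi_2>0>\phi_3$, a
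contradiction.
\end{proof}

\begin{theo}\label{thm:seven}
If $p$ and $q$ are monic real-rooted polynomials of degree $d\le7$, then $C_{p,q}$
and $p\comm q$ are real-rooted.
\end{theo}

\begin{proof}
By Corollary~\ref{cor:rolle} it suffices to treat $C_{p,q}$. The case $d=1$ is
trivial, and for $2\le d\le4$ every polynomial has the form required in
Theorem~\ref{thm:main}. For $d=5$ every polynomial with a multiple root has this
form. If $p$ has simple roots, we increase its constant term until a multiple root
first appears. By Lemma~\ref{lem:matching} this changes neither $\mu_1(p)$ nor
$\mu_2(p)$, so it does not change $C_{p,q}$.

Let $d\in\{6,7\}$, and translate so that $e_1(p)=0$. We have
\[
 C_{p,q}(z)=z^{d-6}\chi(z^2),\qquad \chi(t)=t^3-c_1t^2+c_2t-c_3,
\]
where $c_k\ge0$ is a constant multiple of $\mu_k(p)\mu_k(q)$. The cubic $\chi$ has
no negative roots, so $C_{p,q}$ is real-rooted if and only if $\chi$ is. Keep $q$
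fixed and let $p$ vary in the set $\mathcal K$ of Lemma~\ref{lem:extremal} which
contains it. By \eqref{eq:sigma} and Lemma~\ref{lem:matching}, $c_1$ and $c_2$ are
constant on $\mathcal K$. By Lemma~\ref{lem:extremal} and Theorem~\ref{thm:main},
$\chi$ is real-rooted when $c_3$ takes its largest or its smallest value on
$\mathcal K$. For fixed $c_1$ and $c_2$, the values of $c_3$ for which $\chi$ is
real-rooted form an interval. Hence $\chi$ is real-rooted for every member of
$\mathcal K$.
\end{proof}

\subsection{The general case}

\begin{Rem}
\begin{enumerate}[1.]
\item Proposition~\ref{prop:removal} involves no hypothesis on multiplicities.
The proof of Theorem~\ref{thm:main} therefore shows that
\cite[Conjecture~5.3]{CMP} would follow in all degrees if $\Psi_n(a,\beta;x,y)$
were stable in $(x,y)$ for all $n$ and all $a,\beta\in\R^n$. We do not know
whether this is so. Proposition~\ref{prop:two} proves it for $n\le3$.
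\item The reduced commutator can have multiple nonzero roots. For
$p=q=(z^2-1)^2$ we have $\mu_1=16$, $\mu_2=32$ and $C_{p,q}(z)=(z^2-8/3)^2$. Thus
the statements about $C_{p,q}$ in Theorems~\ref{thm:main} and~\ref{thm:seven}
become false for $d=4$ if the coefficient with $k=2$ in \eqref{eq:reduced} is
multiplied by any number greater than one.
\end{enumerate}
\end{Rem}

\end{document}
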